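\documentclass[aps,prd,10pt,nofootinbib,twocolumn,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\kms}{\,\mathrm{km\,s^{-1}}}
\newcommand{\Reff}{R_{\rm eff}}

\begin{document}

\title{DHOST gravity in Ultra-diffuse galaxies: anisotropy-independent bounds\\ from NGC 1052-DF4 and Dragonfly 44}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ultra-diffuse galaxies with similar stellar potentials can have very different kinematics. NGC1052-DF4 appears to need no dark matter, whereas Dragonfly 44 appears to be dominated by it. Both have been fitted without dark matter in Degenerate Higher-Order Scalar-Tensor theories, where a fifth force of strength $\Xi_1$ acts inside matter. Those fits depend on the assumed orbital anisotropy, and the successful one for Dragonfly 44 was rejected by appeal to stellar physics.

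We remove both limitations. In a self-gravitating sphere the fifth force is exactly equivalent to a radial stress. We use this to describe all non-negative solutions of the Jeans equation and to find the exact range of the dispersion in any circular aperture. The freedom left by the anisotropy is of Newtonian size, however large $|\Xi_1|$ is. So is a weighted mean of the tangential proper-motion dispersion.

For fiducial data and arbitrary anisotropy, Dragonfly 44 without dark matter requires $\Xi_1<-21$, while NGC1052-DF4 requires $\Xi_1>-4.7$. Whatever the coupling, the kinematics of NGC1052-DF4 limits the half-light dispersion of Dragonfly 44 to $18\kms$, against an observed $33\pm3\kms$. With errors on distances and mass-to-light ratios included, the conflict exceeds $3\sigma$ for every $\Xi_1$. It formally exceeds $6\sigma$ for couplings that allow stars to exist.
\end{abstract}

\maketitle

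\section{Introduction}

Ultra-diffuse galaxies (UDGs) spread the luminosity of a dwarf over a region several kiloparsecs across \cite{vD15}. Their stars generate only a shallow potential, so any additional attraction is easy to see in their kinematics.

The amount of additional attraction varies greatly. Dragonfly 44 (DF44) has a stellar velocity dispersion of $33\pm3\kms$ within its half-light radius \cite{vD44}, which in General Relativity (GR) calls for a dominant dark matter (DM) halo. NGC1052-DF2 \cite{vDDF2} and NGC1052-DF4 (DF4) \cite{vDDF4,Shen} have dispersions that their stars alone can explain. A theory that dispenses with DM must account for both kinds of object.

One candidate is the family of Degenerate Higher-Order Scalar-Tensor (DHOST) theories \cite{LN}, in which Vainshtein screening is incomplete inside matter \cite{KWY,CK,LSYN,DV}. The resulting fifth force has been studied in stars and rotation curves \cite{KS,Saito,SL,SCD}, and it has been tested as a substitute for DM in galaxy clusters \cite{LSU} and in NGC1052-DF2 \cite{LS1}.

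The closest earlier work is the Jeans analysis of DF4 and DF44 by Laudato and Salzano \cite{LS2}. For DF44 without DM, their result depends strongly on the anisotropy $\beta(r)$. A constant $\beta$ gives a coupling $\Xi_1\simeq-17$, and a smoothly varying one gives $\Xi_1\simeq-0.3$; both are disfavored relative to a halo. A piecewise constant $\beta$ with $\Xi_1\simeq-18.5$ fits as well as a halo, and is discarded because it violates stellar limits. This leaves two questions. Could another $\beta(r)$ work with a small coupling? And do galaxies exclude the scenario by themselves? Recent Jeans tests of gravity with these UDGs still use parametrized anisotropies \cite{ZSB}, and a recent virial comparison of modified gravity models \cite{virial} treats other force laws. We know of no answer to either question that holds for arbitrary orbits.

Here we answer both analytically. Our tools come from Newtonian dynamics: inversion of the projected Jeans equation \cite{BM}, extremization over orbit distributions \cite{RT,Merritt87}, and positivity of the pressures \cite{DM92}. The new results are the general solution of the DHOST problem, the bounds that are uniform in the coupling, and the inequality between DF4 and DF44 that follows from them.

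Section~\ref{sec:theory} contains the general solution and the bounds. Section~\ref{sec:mass} evaluates them for the stellar profiles, and Sec.~\ref{sec:stat} describes the data and their errors. The two galaxies are confronted in Sec.~\ref{sec:results}, and we conclude in Sec.~\ref{sec:concl}.

Throughout, galaxies are isolated, spherical and in equilibrium, as in \cite{LS2}. We neglect any evolution of $\Xi_1$ between the redshifts of DF4 and DF44, $0.005$ and $0.023$. No simulation or numerical fit is used: every derived number follows from the formulae given below.

\section{Theory}
\label{sec:theory}

Well inside the Vainshtein radius, slowly moving matter responds to a potential that obeys \cite{CK,LSYN,DV}
\be
\label{eq:force}
\frac{d\Phi}{dr}=\frac{GM(r)}{r^2}+\Xi_1GM''(r)\,,
\ee
where $G$ is the measured Newton constant and $M(r)$ is the enclosed mass. The coupling $\Xi_1$ is fixed by the cosmological background, and it vanishes in GR. Negative values turn out to raise the kinetic energy, so we write
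\be
\kappa\equiv-\Xi_1\,.
\ee

A regular fluid star whose pressure decreases outwards exists only if $\kappa<1/6$ \cite{Saito}. Helioseismology suggests $|\kappa|\lesssim5\times10^{-4}$, subject to solar modeling \cite{SL,SCD}. We impose neither limit unless we say so.

Indeed, the first limit has no analogue for collisionless systems. Take $\rho=\rho_0\sin(kr)/(kr)$ for $kr<\pi$, and any $\kappa>0$. Equation~\eqref{eq:force} integrates to
\be
\psi\equiv\Phi(\pi/k)-\Phi=\frac{4\pi G\rho}{k^2}\,(1+\kappa k^2r^2)\,.
\ee
With $L$ the specific angular momentum, $\mathcal{E}=\psi-v^2/2-\kappa k^2L^2/2$ is an integral of motion of Osipkov--Merritt type \cite{OM}. The distribution function $f=f_0\mathcal{E}^{-1/2}$, supported on $\mathcal{E}>0$, has density $2\sqrt2\pi^2f_0\psi/(1+\kappa k^2r^2)$. This equals $\rho$ for a suitable $f_0>0$. Equilibria thus exist at arbitrarily large $\kappa$, and they have to be tested against kinematic data.

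\subsection{Internal kinematics of UDGs}

Let the stars be the only source of gravity, with a constant mass-to-light ratio. Define
\be
m=M'=4\pi r^2\rho\,,\quad P=m\sigma_r^2\,,\quad Q=m\sigma_\theta^2\,,
\ee
so that $\beta=1-Q/P$. We shall use the moments
\be
J_j=\int_0^\infty\frac{m^2}{r^{j}}\,dr\,,\qquad
W_j=\int_0^\infty\frac{mM}{r^{j+1}}\,dr\,,
\ee
and the cumulative Newtonian force
\be
N(r)=G\int_0^r\frac{mM}{\xi^2}\,d\xi\,,\qquad F=N(\infty)=GW_1\,.
\ee
We assume that $m$ is locally absolutely continuous and vanishes at $0$ and $\infty$, and that the total mass $M_*$ and $F$ are finite. Then $J_0$ and $W_0$ are finite too. Cores, and cusps shallower than $r^{-2}$, are allowed.

The Jeans equation $(\rho\sigma_r^2)'+2\beta\rho\sigma_r^2/r=-\rho\Phi'$ becomes
\be
\label{eq:jeans}
P'-\frac{2Q}{r}=-m\Phi'=-N'+\frac{\kappa G}{2}\,(m^2)'\,.
\ee
By an \emph{equilibrium} we mean any solution with $P\ge0$, $Q\ge0$ and finite kinetic energy. These conditions are necessary, though not sufficient, for a non-negative distribution function. Our bounds therefore hold for all physical models, while statements of sharpness refer to this larger class.

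The last term of Eq.~\eqref{eq:jeans} is a total derivative, so it can be absorbed into the radial pressure alone. Setting $Y=P-\kappa Gm^2/2+N$, we obtain
\be
\label{eq:sol}
P=\frac{\kappa G}{2}m^2-N+Y\,,\qquad Q=\frac r2\,Y'\,.
\ee
The condition $Q\ge0$ says that $Y$ is non-decreasing. Hence $P$ tends to $Y(\infty)-F$ at infinity, and its integrability forces $Y(\infty)=F$. For non-decreasing $Y$, the condition $P\ge0$ is equivalent to $Y\ge Y_-$, where
\be
Y_-(r)=\sup_{0<\xi\le r}\left[N(\xi)-\frac{\kappa G}{2}m^2(\xi)\right].
\ee
The bracket vanishes as $\xi\to0$, so $Y_-\ge0$. Every equilibrium therefore satisfies
\be
\label{eq:Y}
0\le Y_-\le Y\le F\,,\qquad Y'\ge0\,.
\ee

Conversely, let a locally absolutely continuous $Y$ satisfy Eq.~\eqref{eq:Y}. The bracket tends to $F$ at infinity, so $Y(\infty)=F$. Equation~\eqref{eq:sol} then gives a non-negative solution of Eq.~\eqref{eq:jeans}. Exchanging the order of integration gives $\int2Q\,dr=\int(F-Y)\,dr$ and $\int(F-N)\,dr=GW_0$. Adding $\int P\,dr$, we recover the virial theorem,
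\be
\label{eq:virial}
M_*\langle v^2\rangle=\int_0^\infty(P+2Q)\,dr=G\left(W_0+\frac\kappa2J_0\right),
\ee
so the kinetic energy is finite.

\emph{Equations~\eqref{eq:sol} and \eqref{eq:Y} thus describe all equilibria, for every coupling.} They exist if and only if $Y_-\le F$, which is automatic for $\kappa\ge0$. The whole freedom in $\beta(r)$ is carried by one monotonic function confined to $[0,F]$, and $F$ does not depend on $\kappa$.

Two consequences are immediate. First, a non-increasing density has $m\le3M/r$, and so $J_0\le3W_0$. Equation~\eqref{eq:virial} then gives
\be
\label{eq:boost}
\langle v^2\rangle\le\left[1+\tfrac32\max(\kappa,0)\right]\langle v^2\rangle_{\rm GR}\,.
\ee
For $\kappa>0$ equality is approached by nearly uniform spheres. A coupling that allows stars to exist can thus raise $\langle v^2\rangle$ by at most $25\%$, whatever the shape of the declining profile.

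Second, a large coupling requires nearly radial orbits somewhere. Suppose that $\beta(r)\le\beta_0<1$ everywhere, and set $\epsilon=2(1-\beta_0)$. Equation~\eqref{eq:jeans} implies $(r^{-\epsilon}P)'\ge-r^{-\epsilon}m\Phi'$, whence
\be
0\le r^{-\epsilon}P(r)\le\int_r^\infty\xi^{-\epsilon}m\Phi'\,d\xi\,.
\ee
We integrate the fifth-force term by parts and let $r\to0$. Provided that $r^{-\epsilon}m^2\to0$ and the moments converge, the result is
\be
\label{eq:beta}
\kappa\,(1-\beta_0)\le W_{1+\epsilon}/J_{1+\epsilon}\,.
\ee

\subsection{Projected dispersions}

Let $\Sigma(R)$ be the surface density. The dispersion measured in a circular aperture of radius $a$ is determined by
\be
\mathcal{K}(a)=2\pi\int_0^a\Sigma\,\sigma_{\rm los}^2\,R\,dR\,.
\ee
If $\mu$ is the cosine of the angle between the radius and the line of sight, the local line-of-sight variance is $\mu^2\sigma_r^2+(1-\mu^2)\sigma_\theta^2$. A point lies in the aperture when $|\mu|>\mu_0$, with $\mu_0=(1-a^2/r^2)^{1/2}$ for $r>a$ and $\mu_0=0$ otherwise. Averaging over each shell gives $\mathcal{K}=\int(AP+BQ)\,dr$, where
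\be
A=\frac{1-\mu_0^3}{3}\,,\qquad B=1-\mu_0-A\,.
\ee

We insert Eq.~\eqref{eq:sol} and integrate the term in $Y'$ by parts. There are no boundary terms, because $Y$ is bounded and $rB$ vanishes at both ends. The coefficient of $Y$ is $A-(rB)'/2$, which is zero for $r<a$. For $r>a$ we have $r\mu_0'=(1-\mu_0^2)/\mu_0$, and the coefficient equals $(1-\mu_0^2)/(2\mu_0)$. Substituting $r=a/\cos\theta$, we find
\begin{align}
\label{eq:aperture}
\mathcal{K}(a)={}&\int_0^\infty A\left(\frac{\kappa G}{2}m^2-N\right)dr\nonumber\\
&+\frac a2\int_0^{\pi/2}Y\!\left(\frac{a}{\cos\theta}\right)d\theta\,.
\end{align}
This expression increases with $Y$, and the set \eqref{eq:Y} is convex. \emph{The possible values of $\mathcal{K}(a)$ therefore form exactly the interval whose ends are given by $Y=Y_-$ and $Y=F$.} The same two equilibria are extremal for all apertures, the upper one having purely radial orbits. The length of the interval is at most $\pi aF/4$, for every $\kappa$.

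Real fields of view are not circular, so we also need a local bound. Let $z$ be the coordinate along the line of sight. Dropping the tangential contribution and using $Y\ge0$, we have
\begin{align}
\label{eq:point}
\Sigma\sigma_{\rm los}^2(R)&\ge\frac{1}{2\pi}\int_R^\infty P\sqrt{1-\frac{R^2}{r^2}}\;\frac{dr}{r^2}\nonumber\\
&\ge\kappa S(R)-\frac{GW_2}{2\pi}\,.
\end{align}
Here we used $\int_0^\infty Nr^{-2}dr=GW_2$ and defined
\be
\label{eq:S}
S(R)=4\pi G\int_R^\infty\rho^2\,r\sqrt{r^2-R^2}\,dr\,.
\ee
Since $dS/d(R^2)=-2\pi G\int_0^\infty\rho^2\,dz$, the function $S$ decreases with $R^2$, and it is convex in $R^2$ whenever $\rho$ is non-increasing.

Consider a spectrum that weights the sky with an arbitrary normalized function $w\ge0$, with $\langle R^2\rangle_w\le R_w^2$. Its velocity variance is $\sigma_w^2=\langle\Sigma\sigma_{\rm los}^2\rangle_w/\langle\Sigma\rangle_w$. For $\kappa\ge0$, Jensen's inequality applied to Eq.~\eqref{eq:point} gives
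\be
\label{eq:lower}
\langle\Sigma\rangle_w\,\sigma_w^2\ge\kappa S(R_w)-\frac{GW_2}{2\pi}\,.
\ee
No choice of orbits can therefore hide a large coupling, even from an observation that covers only the center.

In the opposite direction, the integral of $\Sigma\sigma_{\rm los}^2$ over the whole sky is $M_*\langle v^2\rangle/3$. A region of any shape that contains half of the light contributes no more than this. Its dispersion thus obeys
\be
\label{eq:upper}
\sigma_{1/2}^2\le\frac{G}{3M_*}\,(2W_0+\kappa J_0)\,.
\ee

Finally, proper motions isolate the tangential pressure \cite{LM}. The dispersion $\sigma_T$ perpendicular to the projected radius satisfies $\Sigma\sigma_T^2=\int\rho\sigma_\theta^2\,dz$. Using polar coordinates in the $(R,z)$ half-plane, we obtain
\be
\label{eq:pm}
\int_0^\infty\Sigma\sigma_T^2\,dR=\frac14\int_0^\infty\frac Qr\,dr=\frac{F-Y(0)}{8}\le\frac F8\,.
\ee
This bound contains neither the coupling nor the anisotropy.

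\section{UDGs mass modeling}
\label{sec:mass}

\subsection{Stellar component}

We use the same stellar profiles as \cite{LS2}. The observed light follows a S\'ersic law,
\be
\label{eq:sersic}
\Sigma(R)=\frac{M_*\exp[-(R/a_s)^{1/n}]}{2\pi n\Gamma(2n)\,a_s^2}\,,
\ee
with $a_s=\Reff/(2n-0.33)^n$. The density is its standard approximate deprojection \cite{PS,LGM},
\be
\rho\propto r^{-p}e^{-t}\,,\qquad t=(r/a_s)^{1/n}\,,
\ee
with $p=1-0.6097/n+0.05463/n^2$. The photometric parameters, as compiled in \cite{LS2}, are:
\begin{itemize}
\item DF4, at $20$ Mpc: $n=0.79$, major-axis half-light radius $1.6$ kpc ($16.58''$), axis ratio $0.89$, luminosity $7.7\times10^7L_\odot$;
\item DF44, at $100$ Mpc: $n=0.94$, major-axis half-light radius $4.7$ kpc, axis ratio $0.68$, luminosity $2.33\times10^8L_\odot$.
\end{itemize}
We take $\Reff$ to be the circularized radius. For DF44 this is the choice more favorable to the DHOST scenario.

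With $s=(3-p)n$, the series for the incomplete gamma function gives
\be
m=\frac{M_*t^se^{-t}}{n\Gamma(s)\,r}\,,\qquad
M=\frac{rm}{3-p}\sum_{k=0}^\infty\frac{t^k}{(s+1)_k}\,,
\ee
where $(\cdot)_k$ is the rising factorial. Let $\nu_j=2s-(j+1)n$ be positive. Integrating term by term, we find
\begin{align}
J_j&=\frac{M_*^2}{a_s^{j+1}}\,\frac{\Gamma(\nu_j)}{n\,2^{\nu_j}\Gamma(s)^2}\,,\label{eq:J}\\
W_j&=\frac{H_jJ_j}{3-p}\,,\qquad H_j=\sum_{k=0}^\infty\frac{(\nu_j)_k}{2^k(s+1)_k}\,.\label{eq:W}
\end{align}
The values we need are listed in Table~\ref{tab}.

It remains to bound $S(R)$ from below. Write $\nu=\nu_2$ and $u=2(R/a_s)^{1/n}$, and substitute $2t=u+y$ in Eq.~\eqref{eq:S}. With $q=1+y/u$,
\be
S=\frac{GJ_2}{4\pi}\frac{u^{\nu-1}e^{-u}}{\Gamma(\nu)}
\int_0^\infty\! e^{-y}q^{\nu-1-n}\sqrt{q^{2n}-1}\,dy\,.
\ee
For $n\ge1/2$ we have $q^{2n}-1\ge2n(q-1)q^{n-1/2}$, which is the inequality $\sinh(n\ln q)\ge2n\sinh(\frac12\ln q)$. The integral is therefore at least
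\be
\sqrt{\frac{2n}{u}}\int_0^\infty y^{1/2}e^{-y}q^c\,dy\,,\qquad c=\nu-\frac n2-\frac54\,.
\ee
For $c\ge0$, the function $q^c$ is increasing and convex in $\ln y$. The mean of $\ln y$ under the weight $y^{1/2}e^{-y}$ is $\Gamma'(3/2)/\Gamma(3/2)=0.036$, which is positive. Jensen's inequality then yields
\be
\label{eq:Sbound}
S(R)\ge\frac{GJ_2}{4\pi}\sqrt{\frac{\pi n}{2}}\;
\frac{u^{\nu-3/2}e^{-u}}{\Gamma(\nu)}\left(1+\frac1u\right)^{c}.
\ee

\subsection{Dark matter}

If the DHOST field supplies only dark energy, the stars are tracers with their own profile $m_*$, and $M$ includes a halo. Multiplying the Jeans equation by $r$ and integrating gives
\be
M_*\langle v^2\rangle=G\int_0^\infty\left(\frac{m_*M}{r}-\kappa\,rm_*M''\right)dr\,.
\ee
Assume that the stellar and total densities are both non-increasing. Then $(rm_*)'\le3m_*$, $M'\le3M/r$ and $M''\le6M/r^2$. For $\kappa>0$ we integrate the last term by parts and use the first two inequalities. For $\kappa<0$ we use the third. In both cases
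\be
\label{eq:halo}
\langle v^2\rangle\le(1+9|\kappa|)\,\langle v^2\rangle_{\rm GR}\,,
\ee
where the GR value refers to the same mass distribution. Within the helioseismic limit, the fifth force adds less than $0.5\%$ to the stellar kinetic energy, for any such halo and any anisotropy. From here on we consider only the scenario without DM.

\section{Statistical analysis}
\label{sec:stat}

Equation~\eqref{eq:force} contains no length or acceleration scale. For a given profile and aperture, the data therefore enter only through
\be
x=\frac{\sigma^2\Reff}{GM_*}\propto\frac{\sigma^2}{\Upsilon_*D}\,,
\ee
where $\Upsilon_*$ is the mass-to-light ratio and $D$ is the distance. As is usual in Jeans modeling, we identify measured line widths with second moments.

For DF4 we use the integrated starlight spectrum of \cite{Shen}, whose line width is $9.67^{+1.4}_{-0.9}\kms$. Correcting for the intrinsic broadening of stellar lines lowers this to $8.0\kms$. We keep the uncorrected value, since we need only an upper limit. We take $D=20.0\pm1.6$ Mpc \cite{Danieli}. We treat $\Upsilon_*=2.0\pm0.5$ \cite{vDDF4} as log-normal, with its lower $1\sigma$ point at $1.5$.

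For DF44 we use $\sigma_{1/2}=33\pm3\kms$ \cite{vD44}. As in \cite{LS2}, we take $D=102\pm14$ Mpc and $\Upsilon_*=1.5$ with a scatter of $0.1$ dex. The fiducial values, rounded in favor of the DHOST scenario, are
\be
\bar x_4=0.214\,,\qquad \bar x_{44}=2.75\,.
\ee

For each galaxy let $\delta_1,\delta_2,\delta_3$ be the displacements of $\sigma$, $\ln\Upsilon_*$ and $D$ in units of their errors, and let $\chi^2=\sum_i\delta_i^2$. The coupling and the anisotropies carry no penalty. Only displacements that lower $x_{44}$ or raise $x_4$ can help the scenario, and we count these as positive. Then
\begin{align}
\ln\frac{\bar x_{44}}{x_{44}}={}&-2\ln(1-\delta_1/11)+0.2303\,\delta_2\nonumber\\
&+\ln(1+0.1373\,\delta_3)\,,\\
\ln\frac{x_4}{\bar x_4}={}&2\ln(1+0.145\,\delta_1)+0.288\,\delta_2\nonumber\\
&-\ln(1-0.08\,\delta_3)\,.
\end{align}
We bound the concave terms by their tangents at zero and the convex terms by their chords. The Cauchy--Schwarz inequality then gives
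\begin{align}
\ln(\bar x_{44}/x_{44})&\le0.343\,\chi_{44}&&(\chi_{44}\le3)\,,\label{eq:e1}\\
\ln(\bar x_{44}/x_{44})&\le0.376\,\chi_{44}&&(\chi_{44}\le6)\,,\label{eq:e2}\\
\ln(x_4/\bar x_4)&\le0.42\,\chi_4&&(\chi_4\le3)\,.\label{eq:e3}
\end{align}
We say that a conflict exceeds $k\sigma$ if every equilibrium has total $\chi^2>k^2$.

\section{Results}
\label{sec:results}

In this section the structural quantities of each galaxy are expressed in units $G=M_*=\Reff=1$.

\subsection{NGC 1052-DF4}

Each exposure in \cite{Shen} covers $8''\times20''$, within a dithered field of $12.25''\times20.4''$ placed on the center of the galaxy. For any such dither pattern $\langle R^2\rangle_w^{1/2}\le6.6''=0.42\Reff$. We adopt $R_w=0.45$ to leave room for seeing and pointing errors. Equation~\eqref{eq:Sbound}, with $u=0.910$ and $c=0.226$, and Table~\ref{tab} give
\be
S(R_w)>0.0213\,,\qquad W_2/2\pi<0.044\,.
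\ee

The mean surface density in an exposure cannot exceed that in a centered disk of the same area, whose radius is $0.456$. Equation~\eqref{eq:sersic} gives $0.244$ for this disk, so $\langle\Sigma\rangle_w<0.25$. Equation~\eqref{eq:lower} becomes $0.25\,x_4\ge0.0213\,\kappa-0.044$, and hence
\be
\label{eq:DF4}
\kappa\le11.8\,x_4+2.1\,.
\ee
This also holds trivially for $\kappa<0$. At the fiducial values it gives $\Xi_1>-4.7$, for arbitrary anisotropy.

\subsection{Dragonfly 44}

Equation~\eqref{eq:upper} and Table~\ref{tab} give
\be
\label{eq:DF44}
x_{44}\le0.21+0.12\max(\kappa,0)\,.
\ee
At the fiducial values this requires $\Xi_1<-21$. Replacing $33\kms$ by the lower central dispersion, $26\kms$ \cite{vD44}, would still require $\Xi_1<-12$. By Eq.~\eqref{eq:e1}, $\Xi_1<-6.4$ throughout the region $\chi_{44}\le3$.

Suppose first that $\kappa<1/6$, so that stars can exist. Then $x_{44}<0.23$, which at the fiducial mass means $\sigma_{1/2}<9.6\kms$. Agreement with the data would need $\ln(\bar x_{44}/x_{44})>2.48$. Equation~\eqref{eq:e2} allows at most $2.26$ for $\chi_{44}\le6$, so
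\be
\chi_{44}^2>36\qquad\text{for all }\Xi_1>-1/6\,.
\ee
No anisotropy profile can rescue a small coupling.

We now drop the stellar limit. Eliminating $\kappa$ between Eqs.~\eqref{eq:DF4} and \eqref{eq:DF44} gives our main observational result,
\be
\label{eq:main}
x_{44}\le0.47+1.42\,x_4\,.
\ee
\emph{It holds for every $\Xi_1$, and for arbitrary and unrelated anisotropy profiles in the two galaxies.}

At the fiducial values the left side is $2.75$ and the right side is $0.774$. Equivalently, DF44 should have $\sigma_{1/2}<18\kms$. Restoring agreement through a single parameter would take $\Upsilon_*>5.3$ in DF44, or $\Upsilon_*<0.27$ in DF4, or a true dispersion above $26\kms$ in DF4. Moving DF4 as close as $13$ Mpc would leave the limit below $20\kms$.

To vary all six parameters together, suppose that $\chi_4^2+\chi_{44}^2\le9$. By Eq.~\eqref{eq:e3}, the right side of Eq.~\eqref{eq:main} is at most $0.47+0.304\,e^{0.42\chi_4}$. The logarithm of this expression is convex in $\chi_4$, so on $[0,3]$ it lies below $\ln0.774+0.230\,\chi_4$. With Eq.~\eqref{eq:e1}, Eq.~\eqref{eq:main} would then require
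\be
\ln\frac{2.75}{0.774}\le0.343\,\chi_{44}+0.230\,\chi_4\,.
\ee
The left side exceeds $1.26$. By the Cauchy--Schwarz inequality the right side is below $1.24$. This is a contradiction, and therefore
\be
\chi_4^2+\chi_{44}^2>9\qquad\text{for all }\Xi_1\,.
\ee

Our bounds also bear on the three DM-free DHOST fits to DF44 in Tables II and III of \cite{LS2}. The fit with smoothly varying anisotropy has medians $\Xi_1=-0.32$, $\Upsilon_*=2.09$ and $D=111.8$ Mpc. For these values Eq.~\eqref{eq:DF44} gives $\sigma_{1/2}<12.3\kms$, so no equilibrium with those parameters has the observed dispersion.

For the other two we use Eq.~\eqref{eq:beta}. If $0\le\beta_0<1$, the DF44 profile satisfies its hypotheses and has $0<\nu_{1+\epsilon}<s+1$. Hence $H_{1+\epsilon}<2$ and
\be
\kappa\,(1-\beta_0)<\frac{2}{3-p}<0.78\,.
\ee
The medians of the constant-anisotropy fit, $\kappa=17.1$ and $\beta=0.92$, give $1.37$. At that point $\sigma_r^2$ is negative near the center, which a check that $\sigma_{\rm los}>0$ at the observed radii need not reveal. The piecewise fit has $\kappa=18.5$, and so needs $\beta>0.957$ somewhere. Its two well-constrained bins have medians of $0.93$ and $0.90$. These remarks concern the tabulated medians, not the full posteriors.

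\section{Conclusions}
\label{sec:concl}

We have described all non-negative solutions of the spherical Jeans equation for a self-gravitating system with the DHOST force law. The fifth force adds a radial stress that is fixed by the light profile. Changing the orbits can alter aperture dispersions only by an amount of Newtonian size.

This explains why DF4 and DF44 cannot coexist without DM. They have similar S\'ersic indices and nearly equal values of $GM_*/\Reff$, so a coupling strong enough for DF44 would also heat the stars of DF4. The indication found in \cite{LS2}, from selected anisotropy models and stellar limits, becomes the inequality \eqref{eq:main}, which needs neither. The data violate it by more than $3\sigma$. For couplings that allow stars to exist, DF44 alone gives more than $6\sigma$, although that figure extrapolates the quoted errors far into their tails.

Our line-of-sight argument does not exclude a model in which $\Xi_1$ differs from galaxy to galaxy. Equation~\eqref{eq:pm} can test even that possibility. A Plummer sphere of scale radius $r_P$ has $F=GM_*^2/(4r_P^2)$. For the Draco dwarf, with $r_P\simeq175$ pc \cite{Vitral}, the $\Sigma\,dR$-weighted rms of $\sigma_T$ between $80$ and $160$ pc cannot exceed $2.4\,(M_*/5\times10^5M_\odot)^{1/2}\kms$. The value measured near $120$ pc is $9.9^{+2.3}_{-3.1}\kms$ \cite{Massari}. This points the same way, but we assign it no significance, because we have not modeled the sampling of the stars or the field of the Milky Way.

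The main limitation is spherical symmetry, since DF44 is visibly flattened. Equation~\eqref{eq:force} itself assumes this symmetry, and relaxing it requires the non-spherical field equations \cite{KT}. We have also assumed equilibrium and a constant mass-to-light ratio within each galaxy. Under these assumptions, which are those of the existing fits, no choice of orbits or coupling allows this fifth force to replace DM in both galaxies within the quoted errors.

\begin{table}[t]
\caption{Structural constants from Eqs.~\eqref{eq:J} and \eqref{eq:W}, and fiducial physical parameters. The moments $J_j$ and $W_j$ are in units of $M_*^2/\Reff^{\,j+1}$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & DF4 & DF44\\
\hline
$n$ & 0.79 & 0.94\\
$p$ & 0.3158 & 0.4132\\
$s$ & 2.1205 & 2.4316\\
$\Reff/a_s$ & 1.1928 & 1.5098\\
$j$ & 2 & 0\\
$\nu_j$ & 1.8711 & 3.9232\\
$H_j$ & 1.471 & 2.260\\
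$J_j$ & 0.500 & 0.359\\
$W_j$ & 0.274 & 0.314\\
\hline
$D$ (Mpc) & 20 & 102\\
$M_*$ ($10^8M_\odot$) & 1.54 & 3.64\\
$\Reff$ (kpc) & 1.51 & 3.95\\
$GM_*/\Reff$ (km$^2$\,s$^{-2}$) & 439 & 396\\
$\sigma$ (km\,s$^{-1}$) & 9.67 & 33\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
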